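\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}[1]{\noindent\textit{\textbf{#1}}\ }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{\bf Fractional operators with singular drift and pressure:\\ Blow-up in critical Morrey-Campanato spaces and non-uniqueness}
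\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar carried by a divergence-free drift and diffused by $(-\Delta)^{\alpha/2}$ is bounded and H\"older continuous when the drift lies in a critical Morrey-Campanato space, whatever its size. We prove that this theory fails for an incompressible vector field, that is, in the presence of a pressure, for all $0<\alpha\le2$ and all dimensions $n\ge3$. Given $p>2$, we construct a drift, bounded in all these critical spaces, for which generic smooth data blow up in $L^p$ at almost the largest rate that the energy allows. For the Laplacian the drift belongs to $L^\infty_tL^n_x$ and obeys the Type I bound. If the drift may exceed the critical size by a power of a logarithm, nearly all the energy concentrates at one point and Leray-Hopf solutions with smooth data are not unique. In particular, the Ladyzhenskaya-Prodi-Serrin condition is necessary and sufficient for uniqueness in the linear Oseen system.

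\smallskip\noindent
\textbf{Keywords: L\'evy-type operators, Morrey-Campanato spaces, Oseen system, critical drift, blow-up, non-uniqueness.}
\end{abstract}

\section{Introduction and Main Results}

This article deals with the linear system
\begin{equation}\label{Eq}
\begin{cases}
\partial_t u+(v\cdot\nabla)u+\LL u+\nabla P=0,\qquad \dv u=0,\\[1mm]
u(0,x)=u_0(x),\qquad x\in\R^n,\quad n\ge3,
\end{cases}
\end{equation}
where the drift $v$ is a given divergence-free field and $\LL$ is a diffusion operator of order $0<\alpha\le2$, typically $\Lambda^\alpha=(-\Delta)^{\alpha/2}$. For $\LL=-\Delta$ this is the Oseen system, and the choice $v=u$ gives the Navier-Stokes equations.

If we remove the pressure and the constraint on $u$, each component solves
\begin{equation}\label{Scalar}
\partial_t\theta+v\cdot\nabla\theta+\LL\theta=0 .
\end{equation}
The regularity of \eqref{Scalar} is governed by the norms of $v$ that are invariant under $v\mapsto\lambda^{\alpha-1}v(\lambda^\alpha t,\lambda x)$, which are called \emph{critical}. Bounded solutions are H\"older continuous for critical drifts \emph{of arbitrary size}. This is due to Caffarelli and Vasseur \cite{CV} for $\alpha=1$, with a second proof, by duality, in \cite{KN}. The case $\alpha<1$ is treated in \cite{CW}, the case $1<\alpha<2$ in \cite{DS}, and the Laplacian in \cite{FV}, \cite{SSSZ}. Chamorro and Menozzi \cite{CM} studied L\'evy operators with drifts in $L^\infty([0,T],M^{q,a})$. Here $M^{q,a}$, for $1\le q<\infty$ and $0\le a<n+q$, is the Morrey-Campanato space defined by
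$$\int_{B(x,\rho)}|f-\overline f_{B(x,\rho)}|^q\,dy\le C\rho^a\quad(\rho<1),\qquad \int_{B(x,\rho)}|f|^q\,dy\le C\rho^a\quad(\rho\ge1),$$
and it is critical when $\frac{a-n}{q}=1-\alpha$. For supercritical drifts continuity can be lost \cite{SVZ}, \cite{Wu}, but the maximum principle remains.

This theory is motivated by fluid mechanics, so one would like to know whether it survives the pressure. A positive answer would have large consequences. If solutions of the Oseen system were bounded whenever $|v|\le C(T-t)^{-1/2}$, then Type I singularities of the Navier-Stokes equations would be excluded, as they are for axisymmetric flows \cite{KNSS}. If they were bounded whenever $v\in L^\infty_tL^3_x$, the theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS} would be a linear fact.

The closest result is that of Silvestre and Vicol \cite{SV}. They prove that the Oseen system propagates H\"older regularity when $v$ belongs to a critical space $L^r$ in time with values in a Morrey-Campanato space, for $r<\infty$. At the endpoint $r=\infty$, which is the setting of \cite{CV} and \cite{CM}, they need an additional assumption on the drift. Decay estimates under scale-invariant bounds on $v$ are studied in \cite{ScS}, and fundamental solutions in the recent work \cite{Ib}. We know of no earlier proof or counterexample for large drifts at the endpoint. We will show that the answer is negative, and that no integrability above $L^2$ is guaranteed.

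\medskip
We use one hypothesis on the operator and two classes of drifts.
\begin{itemize}
\item[\textbf{[L]}] $\LL$ is a Fourier multiplier with an even symbol satisfying $0\le m(\xi)\le c_\LL(1+|\xi|^\alpha)$. This includes $\Lambda^\alpha$ and the L\'evy operators of \cite{CM}.
\item[\textbf{[C]}] The drift is smooth and divergence free for $0\le t<T$, and for all $k\ge0$,
$$\operatorname{supp}v(t,\cdot)\subset B\big(0,C(T-t)^{\frac1\alpha}\big),\qquad \|\nabla^kv(t,\cdot)\|_{L^\infty}\le C_k(T-t)^{\frac{1-k}{\alpha}-1}.$$
\item[\textbf{[LC]}] The drift is smooth and divergence free for $t\in[0,2T]\setminus\{T\}$. It obeys the bounds of \textbf{[C]} with $|T-t|$ in place of $T-t$, each constant being multiplied by a power of $\log(e+|T-t|^{-1})$. The power may depend on $k$.
\end{itemize}
A drift in \textbf{[C]} is bounded in every critical space $M^{q,a}$, uniformly in time (Lemma \ref{LemDrift}). For $\alpha=2$ it belongs to $L^\infty_tL^n_x$ and satisfies $|v|\le C(|x|+\sqrt{T-t})^{-1}$.

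We write $\HH^k$ for the divergence-free fields of $H^k(\R^n)$, $\HH^\infty=\bigcap_k\HH^k$, and $\mathcal D$ for the divergence-free fields of $C^\infty_c(\R^n)$. A \emph{Leray-Hopf solution} of \eqref{Eq} is a weakly continuous path in $\HH^0$ that solves the equation against test fields in $\mathcal D$ and satisfies
\begin{equation}\label{Energy}
\|u(t)\|_{L^2}^2+2\int_s^t\|\LL^{1/2}u\|_{L^2}^2\,dt'\le\|u(s)\|_{L^2}^2\qquad(t\ge s)
\end{equation}
for $s=0$ and for almost every $s>0$.

\subsection*{Presentation of the results}

We begin with uniqueness, just beyond the critical size.

\begin{Theorem}[Concentration of energy and non-uniqueness]\label{ThA}
Let $n\ge3$, $0<\alpha\le2$, $0<\varepsilon<\frac12$, and assume \textbf{[L]}. There exist $T>0$, a drift satisfying \textbf{[LC]} and $u_0\in\mathcal D$ with $\|u_0\|_{L^2}=1$ such that the following holds.
\begin{itemize}
\item[1)] The solution of \eqref{Eq}, which is smooth on $[0,T)$, converges weakly as $t\uparrow T$ to a limit of $L^2$ norm at most $\varepsilon$. Along a sequence $t_j\uparrow T$ we have $\|u(t_j)\|_{L^2(B(0,2^{-j}))}\ge1-\varepsilon$.
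\item[2)] There are infinitely many Leray-Hopf solutions on $[0,2T]$ with datum $u_0$. Two of them satisfy \eqref{Energy} with equality for all $s,t\neq T$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{Cor}
Let $\LL=-\Delta$, $n\ge3$ and $1\le r,q\le\infty$. Leray-Hopf solutions of \eqref{Eq} are unique for every divergence-free drift in $L^r_tL^q_x\cap L^1_tL^2_{x,loc}$ if and only if $\frac2r+\frac nq\le1$. A single drift, which also lies in $L^\infty_tL^2_x\cap L^2_tH^1_x$, gives non-uniqueness for all the remaining pairs $(r,q)$.
\end{Corollary}

The sufficiency is classical. The necessity is an effect of the pressure: for the scalar equation with $\LL=-\Delta$, uniqueness in the energy class already holds for $v\in L^2_{t,x}$, see \cite{BCC}. We now come to the main result.

\begin{Theorem}[Blow-up for critical drifts]\label{ThB}
Let $n\ge3$, $0<\alpha\le2$ and $\LL=\Lambda^\alpha$. Fix $2<p_0<\infty$ and $0<\varepsilon<1$. There exist $T>0$, a drift satisfying \textbf{[C]} and a proper linear subspace $\mathcal N\subset\mathcal D$ such that, for every $u_0\in\mathcal D\setminus\mathcal N$ and every $p_0\le p\le\infty$, the solution of \eqref{Eq} satisfies
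\begin{equation}\label{Rate}
\|u(t)\|_{L^p}\ge c\,(T-t)^{-(1-\varepsilon)\frac n\alpha\left(\frac12-\frac1p\right)}\qquad(0\le t<T)
\end{equation}
for some $c=c(u_0,p)>0$.
\end{Theorem}

The rate is optimal up to $\varepsilon$, since the reverse inequality with $\varepsilon=0$ holds for all drifts in \textbf{[C]} (Lemma \ref{LemDrift}). Thus the theorems of \cite{CV}, \cite{CW} and \cite{CM} have no analogue with pressure, and the endpoint result of \cite{SV} is false without an additional assumption. The linear Liouville theorem fails too (Remark \ref{RemAncient}). An argument that excludes Type I singularities for Navier-Stokes must therefore use more about the drift than its size and its incompressibility.

Our results concern the linear system only, and they do not produce a singularity with $v=u$. We also leave open the case $n=2$, because the construction needs three orthogonal directions.

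\medskip
The proofs rest on one observation. A drift that oscillates rapidly in time acts through the commutators of the operators $\PP(v\cdot\nabla)$, where $\PP$ is the Leray projector. For a scalar, a commutator of two drifts is again a drift. In our case, if the drift also oscillates in space in a direction $\nu$, then $\PP$ leaves behind the matrix $I-\nu\otimes\nu$. Doing this twice, we obtain all the operators $\PP(c\cdot\nabla)E$ with $\dv c=0$ and $E$ a symmetric matrix. A suitable sum of these acts on swirling fields as a \emph{compressible} radial transport that preserves the energy. An incompressible drift can thus shrink a vortex with an arbitrarily small loss.

Theorem \ref{ThA} follows by repeating this operation with summable errors. For Theorem \ref{ThB} the drift must keep the same size at all scales, so the errors are not summable. We then use a positivity principle to find an isolated eigenvalue of an ideal renormalization map, and this eigenvalue persists for a true drift.

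Several of the tools are borrowed. Generating commutators by fast oscillations is a classical device of control theory \cite{KJ}, \cite{SL}, used for fluids in \cite{AS}. Large-scale effects of small-scale flows are familiar from \cite{FSS}. Time reversal as a source of non-uniqueness appears in \cite{Dep}, and a cascade that concentrates energy is the mechanism of Tao's averaged equation \cite{Tao}. De Giorgi \cite{DG} and Mooney \cite{Moo} found singular solutions of linear systems by choosing coefficients that couple the components. Here all the components have the same scalar operator, and only the pressure couples them.

\medskip
Section \ref{SecApp} contains the approximation principle and Section \ref{SecPos} the positivity principle. Theorem \ref{ThA} is proved in Section \ref{SecNon} and Theorem \ref{ThB} in Section \ref{SecBlow}. The estimates on the drift and on the commutators are collected in two appendices.

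\section{Smooth Drifts and an Approximation Principle}\label{SecApp}

Throughout, $B=B(0,2)$, $\partial_\beta=\beta\cdot\nabla$, $\Pi_\xi=I-\xi\otimes\xi/|\xi|^2$ is the symbol of $\PP$, and $D_\lambda u(x)=\lambda^{n/2}u(\lambda x)$. The dilation $D_\lambda$ is an isometry of $\HH^0$.

\subsection{Existence, uniqueness and a priori bounds}

\begin{Lemma}\label{LemBasic}
Let $A(t)$ be a finite sum of operators $u\mapsto\PP((c\cdot\nabla)Eu)$, where $c(t,x)$ is smooth, divergence free and compactly supported, and $E$ is a constant symmetric matrix. Let $\mathcal M$ be a multiplier with an even symbol between $0$ and $C(1+|\xi|^2)$.
\begin{itemize}
\item[1)] For $u_0\in\HH^\infty$ and $F\in C^\infty([0,t_1],\HH^\infty)$, the equation $\partial_tu=Au-\mathcal Mu+F$ has a unique solution in $C^\infty([0,t_1],\HH^\infty)$ with datum $u_0$. It satisfies $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}+\int_0^t\|F\|_{L^2}$. If $F=0$, the energy identity holds.
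\item[2)] If $Au=-\PP(v\cdot\nabla u)$, $\mathcal M=\tau\Lambda^\alpha$ with $\tau\ge0$, and $2\le p<\infty$, then
\begin{equation}\label{Lp}
\|u(t)\|_{L^p}\le\exp\Big(C_p\int_0^t\|\nabla v\|_{L^\infty}\Big)\Big(\|u_0\|_{L^p}+\int_0^t\|F\|_{L^p}\Big).
\end{equation}
\end{itemize}
\end{Lemma}
\pf{Proof.} The operator $A$ is skew-symmetric on divergence-free fields. Since $\PP$ commutes with derivatives, the Leibniz rule gives $|\langle Au,u\rangle_{H^k}|\le C_k\|u\|_{H^k}^2$. Point 1) follows by truncation in frequency. For 2), we have $\dv(v\cdot\nabla u)=\dv(u\cdot\nabla v)$, so $\nabla P=-\nabla\Delta^{-1}\dv(u\cdot\nabla v)$ and $\|\nabla P\|_{L^p}\le C_p\|\nabla v\|_{L^\infty}\|u\|_{L^p}$. We multiply the equation by $|u|^{p-2}u$. The transport term vanishes, and the diffusion term is non-negative because $e^{-t\Lambda^\alpha}$ is a contraction of $L^p$. \fin

By density, the evolution operators of \eqref{Eq} for a smooth drift extend to contractions of $\HH^0$, and the energy identity still holds. As in \cite{KN} and \cite{CM} there is a \emph{transfer property}. If $u$ solves \eqref{Eq} with drift $v(t)$ and $z$ solves it with drift $-v(t_*-t)$, then $\langle u(t),z(t_*-t)\rangle$ has zero derivative. Hence reversing the drift gives the adjoint evolution operator.

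\subsection{Generators and their commutators}

For a function $h$, two vectors $\beta,\gamma\in\R^n$ and a symmetric matrix $E$ we set
\begin{equation}\label{DefA}
A[h;\beta,\gamma;E]u=\PP\big(\partial_\beta(h\,\partial_\gamma Eu)-\partial_\gamma(h\,\partial_\beta Eu)\big)=\PP\big((c\cdot\nabla)Eu\big),\qquad c=(\partial_\beta h)\gamma-(\partial_\gamma h)\beta .
\end{equation}
The field $c$ is divergence free. The expression is linear in $h$ and in $E$, and it is bilinear and antisymmetric in $(\beta,\gamma)$.

\begin{Definition}
A \emph{generator} is a finite sum of operators \eqref{DefA} with real coefficients $h=h(s,x)$ in $C_c^\infty((0,1)\times B)$. We denote by $\G_2$ the set of all generators. We denote by $\G_0$ the sums in which $E=I$ in every term. We denote by $\G_1$ the sums in which every term has either $E=I$, or $E=f\otimes f$ with $|f|=1$ and $\beta,\gamma\perp f$.
\end{Definition}

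Every element of $\G_0$ has the form $-\PP(v\cdot\nabla)$ for a divergence-free drift $v\in C_c^\infty((0,1)\times B)$. The next two lemmas, proved in Appendix \ref{AppB}, will take us from $\G_2$ down to $\G_0$. The first one contains the effect of the pressure.

\begin{Lemma}[Oscillation in space]\label{LemSpace}
Let $|\nu|=1$, let $\beta,\gamma\perp\nu$, and let $E$ be a symmetric matrix that commutes with $\Pi_\nu$. Let $h,\chi\in C_c^\infty((0,1)\times B)$ be real, with $\chi=1$ on the support of $h$. For $N\ge1$ define real operators $X_1,X_2,Y_1,Y_2$ by
$$X_1+iX_2=A\Big[\frac{h\,e^{iN\nu\cdot x}}{iN};\nu,\beta;E\Big],\qquad Y_1+iY_2=A\Big[\frac{\chi\,e^{iN\nu\cdot x}}{iN};\nu,\gamma;I\Big].$$
Then, for $u\in\HH^\infty$ and with $C$ independent of $h$, $u$ and $N$,
$$\big\|[X_1,Y_1]u+[X_2,Y_2]u-A[h;\beta,\gamma;E\Pi_\nu]u\big\|_{L^2}\le\frac CN\|h\|_{C^3}\|u\|_{H^3}.$$
\end{Lemma}

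A \emph{path} is an element of $C^\infty([0,1],\HH^\infty)$. We abbreviate $C^l([0,1],H^k)$ as $C^lH^k$.

\begin{Lemma}[Oscillation in time]\label{LemTime}
Let $A_0$ and $X_r,Y_r$, $1\le r\le R$, be generators. Let $Q_k$ be $1$ plus the sum of the space-time $C^k$ norms of their coefficients. For $M\ge1$ put
$$\widetilde A=A_0+\sqrt M\sum_{r=1}^R\sqrt{2r}\,\big(X_r\sin(rMs)+Y_r\cos(rMs)\big).$$
For every path $u$ there is a path $\widetilde u$ with the same endpoints such that
$$\Big\|(\partial_s-\widetilde A)\widetilde u-\Big(\partial_s-A_0-\sum_r[X_r,Y_r]\Big)u\Big\|_{C^0L^2}\le\frac{C\,Q_3^3}{\sqrt M}\|u\|_{C^1H^3},\qquad \|\widetilde u\|_{C^kH^k}\le C_kM^kQ_{2k+2}^2\|u\|_{C^kH^{k+2}}.$$
The constants do not depend on $M$, on $u$ or on the coefficients.
\end{Lemma}

\subsection{The approximation principle}

\begin{Proposition}\label{PropApp}
Let $A\in\G_2$, and let $\U$ be the map $u(0)\mapsto u(1)$ for the equation $\partial_su=Au$. There exist $K\ge1$ and divergence-free drifts $v_\delta\in C_c^\infty((0,1)\times B)$, $0<\delta\le1$, with $\|v_\delta\|_{C^k}\le C_k\delta^{-K_k}$ for all $k$, which have the following property. If $\mathcal M$ is a multiplier with an even symbol between $0$ and $\delta^K(1+|\xi|^2)$, and $u_0\in\HH^\infty$, then the solution of
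$$\partial_sw+\PP(v_\delta\cdot\nabla w)+\mathcal Mw=0,\qquad w(0)=u_0,$$
satisfies $\|w(1)-\U u_0\|_{L^2}\le C(u_0)\,\delta$. The constant $C(u_0)$ does not depend on $\delta$ or $\mathcal M$.
\end{Proposition}
\pf{Proof.} Call a family of generators $(A_\delta)_{0<\delta\le1}$ \emph{tame} if the number of terms, the vectors and the matrices do not depend on $\delta$, the coefficients are supported in a fixed compact subset of $(0,1)\times B$, and each of their $C^k$ norms is bounded by a constant times a power of $\delta^{-1}$. Say that a tame family \emph{tracks} $A$ if, for every path $u$ with $\partial_su=Au$, there are paths $u_\delta$ with the same endpoints as $u$ such that
\begin{equation}\label{Track}
\|(\partial_s-A_\delta)u_\delta\|_{C^0L^2}\le C(u)\,\delta,\qquad\|u_\delta\|_{C^kH^k}\le C_k(u)\,\delta^{-L_k}\quad(k\ge0),
\end{equation}
with exponents $L_k$ independent of $u$. The constant family $A_\delta=A$ tracks $A$. We claim that, for $j=1$ and $j=0$, if a family in $\G_{j+1}$ tracks $A$, then so does a family in $\G_j$.

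We first write each term of $A_\delta$ as a sum of terms of $\G_j$ and of terms to which Lemma \ref{LemSpace} applies with $X_i,Y_i\in\G_j$.
\begin{itemize}
\item[$\bullet$] Case $j=1$. By the spectral theorem we may assume that $E=f\otimes f$ with $|f|=1$. We split $\beta$ and $\gamma$ along $f$ and $f^\perp$. This produces a term of $\G_1$ and a term $A[h;\beta',f;f\otimes f]$ with $\beta'\perp f$. Since $n\ge3$, there is a unit vector $\nu$ orthogonal to $\beta'$ and to $f$. Then $E\Pi_\nu=\Pi_\nu E=E$, so Lemma \ref{LemSpace} applies. We have $X_i\in\G_1$ because $\nu,\beta'\perp f$, and $Y_i\in\G_0$.
\item[$\bullet$] Case $j=0$. If $\beta,\gamma\perp f$, then $A[h;\beta,\gamma;f\otimes f]=A[h;\beta,\gamma;I]+A[-h;\beta,\gamma;\Pi_f]$. Lemma \ref{LemSpace} applies to the last term with $\nu=f$ and $E=I$, and $X_i,Y_i\in\G_0$.
\end{itemize}
In both cases we take $\chi$ independent of $\delta$, and $N=\delta^{-K'}$. By \eqref{Track} and tameness, if $K'$ is large, independently of $u$, we obtain tame families $A_0,X_r,Y_r$ in $\G_j$ with
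$$\Big\|\Big(\partial_s-A_0-\sum_r[X_r,Y_r]\Big)u_\delta\Big\|_{C^0L^2}\le C(u)\,\delta .$$
We now apply Lemma \ref{LemTime} to $u_\delta$ with $M=\delta^{-K''}$. The family $\widetilde A$ is tame and lies in $\G_j$. If $K''$ is large, again independently of $u$, the paths $\widetilde{u_\delta}$ satisfy \eqref{Track} for $\widetilde A$, with new exponents. This proves the claim.

Hence a family $-\PP(v_\delta\cdot\nabla)$ in $\G_0$ tracks $A$. Let $u$ solve $\partial_su=Au$ with $u(0)=u_0$, and take $K=L_2+1$. The difference $w-u_\delta$ vanishes at $s=0$, and it solves the equation of $w$ with a source of $L^2$ norm at most $C(u)\delta+C\delta^K\|u_\delta\|_{H^2}\le C'(u)\delta$. Since $u_\delta(1)=\U u_0$, Lemma \ref{LemBasic} gives the result. \fin

\section{Positivity Principle for Swirling Fields}\label{SecPos}

Let $Jx=(-x_2,x_1,0,\dots,0)$. A field $\varphi(|x|)Jx$ is called \emph{swirling}. It is divergence free and orthogonal to $x$. We introduce the convex cone
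$$\K=\{u\in\HH^\infty:\ u=\varphi(|x|)Jx,\ \varphi\ge0\},$$
and we fix once and for all $V\in\K$, supported in $\{\frac12\le|x|\le1\}$, with $\|V\|_{L^2}=1$.

\begin{Proposition}[Contraction of a vortex]\label{PropDil}
For every $\lambda>1$ there is a generator in $\G_2$ whose time-one map $\U$ has the following properties:
\begin{itemize}
\item[1)] $\U V=D_\lambda V$;
\item[2)] $\U\K\subset\K$;
\item[3)] $\U w=w$ if $w\in\HH^\infty$ vanishes on $B$.
\end{itemize}
\end{Proposition}
\pf{Proof.} Let $g\in C^\infty_c(B)$ be radial, with $2g=\log\lambda$ on $\{|x|\le1\}$, and set
$$A_*=\sum_{i,j,l=1}^nA\big[g\,x_ix_l;\,e_j,e_i;\,e_l\otimes e_j+e_j\otimes e_l\big].$$
For $u,w\in\HH^\infty$ we have $\langle A[h;\beta,\gamma;E]u,w\rangle=\int h\,(E\partial_\beta u\cdot\partial_\gamma w-E\partial_\gamma u\cdot\partial_\beta w)\,dx$. When we sum over $j$, the terms that contain $\partial_ju_j$ or $\partial_jw_j$ disappear. Using $\sum_lx_l\nabla u_l=\nabla(x\cdot u)-u$, we obtain
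\begin{align*}
\langle A_*u,w\rangle&=\sum_{i,j,l}\int g\,x_ix_l\,(\partial_ju_l\,\partial_iw_j-\partial_iu_j\,\partial_jw_l)\,dx\\
&=\int g\,\Big[\big(\nabla(x\cdot u)-u\big)\cdot(x\cdot\nabla)w-(x\cdot\nabla)u\cdot\big(\nabla(x\cdot w)-w\big)\Big]dx .
\end{align*}
Suppose that $u$ is swirling. Then $x\cdot u=0$. Moreover $g\,(x\cdot\nabla)u$ is swirling and compactly supported, hence orthogonal to $\nabla(x\cdot w)$. After an integration by parts we find
\begin{equation}\label{Compress}
A_*u=(b\cdot\nabla)u+\tfrac12(\dv b)\,u,\qquad b=2g\,x .
\end{equation}
No projection is needed, because the right-hand side is swirling.

Let $\Phi_\sigma$ be the flow of $b$. It has the form $\Phi_\sigma(x)=\varrho_\sigma(|x|)x$ with $\varrho_\sigma>0$. For $u_0\in\K$, the field $u_0(\Phi_\sigma)(\det\nabla\Phi_\sigma)^{1/2}$ therefore belongs to $\K$. By \eqref{Compress} and uniqueness, it is the solution of $\partial_\sigma u=A_*u$ with datum $u_0$. On the unit ball, $A_*u=\log\lambda\,(x\cdot\nabla u+\frac n2u)$ for swirling $u$, so the solution with datum $V$ is $D_{\lambda^\sigma}V$ for $\sigma\ge0$. Finally $A_*w=0$ when $w$ vanishes on $B$. It remains to take the generator $\psi(s)A_*$, where $0\le\psi\in C_c^\infty(0,1)$ has integral $1$. \fin

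\begin{Proposition}\label{PropHeat}
Let $H=e^{-\Lambda^\alpha}$. Then $H\K\subset\K$, and there is $c_0=c_0(n,\alpha,V)>0$ such that $HV-c_0V\in\K$.
\end{Proposition}
\pf{Proof.} The kernel $\mathfrak h$ of $H$ is a Gaussian or, by subordination, a mixture of Gaussians. It is thus radial and strictly decreasing in $|x|$. Let $u=\varphi(|x|)Jx\in\K$ and $x\ne0$. The vector $\int\mathfrak h(x-y)\varphi(|y|)\,y\,dy$ is fixed by every orthogonal map that fixes $x$. So it equals $\widetilde\varphi(|x|)\,x$, and $Hu=\widetilde\varphi(|x|)Jx$, where
$$\widetilde\varphi(|x|)\,|x|^2=\int_{\{x\cdot y>0\}}\big(\mathfrak h(x-y)-\mathfrak h(x+y)\big)\,\varphi(|y|)\,(x\cdot y)\,dy .$$
This quantity is non-negative, and it is positive if $u\ne0$. For $u=V$, the continuous function $\widetilde\varphi$ is bounded below on $[\frac12,1]$ by a positive constant, which gives $c_0$. \fin

\section{Concentration of Energy and Non-uniqueness}\label{SecNon}

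\pf{Proof of Theorem \ref{ThA}.} We apply Proposition \ref{PropApp} to the generator of Proposition \ref{PropDil} with $\lambda=2$. For a large integer $j_0$ and $j\ge0$ we put
$$\delta_j=(j+j_0)^{-4},\qquad\tau_j=\frac{\delta_j^K\,2^{-j\alpha}}{2c_\LL},\qquad t_j=\sum_{i<j}\tau_i,\qquad T=\sum_{i\ge0}\tau_i,\qquad V_j=D_{2^j}V .$$

\subsubsection*{1) The drift}
We define
$$v(t,x)=\frac{2^{-j}}{\tau_j}\,v_{\delta_j}\Big(\frac{t-t_j}{\tau_j},2^jx\Big)\quad\text{for }t_j\le t\le t_{j+1},\qquad v(t,x)=-v(2T-t,x)\quad\text{for }T<t\le2T .$$
It is smooth for $t\ne T$, because each $v_\delta$ vanishes near $s=0$ and $s=1$. The ratio $\tau_{j+1}/\tau_j$ lies between $2^{-\alpha-4K}$ and $2^{-\alpha}$. Hence, on $[t_j,t_{j+1}]$, the quantity $T-t$ is comparable to $\tau_j$, and $\delta_j^{-1}\le C\log^4(e+(T-t)^{-1})$. Since $2^{-j}=(2c_\LL\tau_j\delta_j^{-K})^{1/\alpha}$, the polynomial bounds on $v_\delta$ give \textbf{[LC]}.

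In particular $\|v(t)\|_{L^2}$ is integrable on $[0,2T]$. For $\phi\in\mathcal D$, every solution $w$ on one side of $T$ satisfies
\begin{equation}\label{Weak}
\Big|\frac d{dt}\langle w,\phi\rangle\Big|=\big|\langle w,v\cdot\nabla\phi\rangle-\langle w,\LL\phi\rangle\big|\le C_\phi\big(1+\|v(t)\|_{L^2}\big)\|w\|_{L^2}.
\end{equation}
Thus solutions that are bounded in $L^2$ have one-sided weak limits at $T$. Two of them can be glued into a weak solution when these limits agree.

\subsubsection*{2) Concentration}
Let $S_j$ be the evolution operator from $t_j$ to $t_{j+1}$. In the variables $s=(t-t_j)/\tau_j$ and $y=2^jx$, the drift is $v_{\delta_j}$ and the diffusion has the symbol $\tau_jm(2^j\xi)\le\delta_j^K(1+|\xi|^2)$. Propositions \ref{PropApp} and \ref{PropDil} give
\begin{equation}\label{Step}
\|S_jV_j-V_{j+1}\|_{L^2}\le C\delta_j,
\end{equation}
where $C=C(V)$ does not depend on $j$ or $j_0$. Let $u$ be the solution on $[0,T)$ with $u_0=V$. The $S_j$ are contractions, so for $j_0$ large
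$$\|u(t_j)-V_j\|_{L^2}\le C\sum_i\delta_i\le\varepsilon\qquad\text{for all }j .$$
The fields $V_j$ have norm $1$, are supported in $\{|x|\le2^{-j}\}$ and tend weakly to zero. This proves point 1). If $u(T)$ denotes the weak limit, then
$$\vartheta_*^2:=\lim_{t\uparrow T}\|u(t)\|_{L^2}^2-\|u(T)\|_{L^2}^2\ge1-2\varepsilon>0 .$$

\subsubsection*{3) A solution that comes out of the origin}
Put $t_j'=2T-t_j$, so that $t_j'\downarrow T$. By the transfer property, the evolution operator from $t_{j+1}'$ to $t_j'$ is the contraction $S_j^*$. By \eqref{Step},
$$\|S_j^*V_{j+1}-V_j\|_{L^2}^2\le2-2\langle V_{j+1},S_jV_j\rangle\le2C\delta_j .$$
Let $z_l$ be the solution on $[t_l',2T]$ with $z_l(t_l')=V_l$. Then $\|z_{l+1}-z_l\|_{L^2}\le(2C\delta_l)^{1/2}$ on that interval, and these bounds are summable. So $z_l$ converges to a solution $z$ on $(T,2T]$, and $\|z(t_j')-V_j\|_{L^2}\to0$. By \eqref{Weak} and the monotonicity of the energy,
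$$z(t)\rightharpoonup0\quad\text{and}\quad\|z(t)\|_{L^2}\to1\qquad\text{as }t\downarrow T .$$

\subsubsection*{4) The continuations}
Let $y_l$ be the solution on $[t_l',2T]$ with $y_l(t_l')=u(T)$. A subsequence converges weakly at every time $t_j'$, and hence at every time in $(T,2T]$, to a solution $y$. We have $\|y(t)\|_{L^2}\le\|u(T)\|_{L^2}$. By \eqref{Weak}, which is uniform in $l$, $y(t)\rightharpoonup u(T)$ as $t\downarrow T$. The convergence is therefore strong.

For $|\vartheta|\le\vartheta_*$, let $u_\vartheta=u$ on $[0,T]$ and $u_\vartheta=y+\vartheta z$ on $(T,2T]$. These are distinct, weakly continuous weak solutions. They satisfy the energy identity on $[0,T)$ and on $(T,2T]$. Since $\langle y(t),z(t)\rangle\to0$,
$$\lim_{t\downarrow T}\|u_\vartheta(t)\|_{L^2}^2=\|u(T)\|_{L^2}^2+\vartheta^2\le\lim_{t\uparrow T}\|u(t)\|_{L^2}^2 .$$
Hence \eqref{Energy} holds for every $s\ne T$. For $\vartheta=\pm\vartheta_*$ it is an equality whenever $s,t\ne T$. \fin

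\pf{Proof of Corollary \ref{Cor}.} If $\frac2r+\frac nq>1$, the drift of Theorem \ref{ThA} belongs to $L^r_tL^q_x$ and to $L^\infty_tL^2_x\cap L^2_tH^1_x$, by Lemma \ref{LemDrift}. If $\frac2r+\frac nq\le1$, let $w\in L^\infty_tL^2_x\cap L^2_tH^1_x$ be the difference of two solutions. The H\"older and Sobolev inequalities give $v\otimes w\in L^2_{t,x}$, so $\partial_tw\in L^2_tH^{-1}_x$. We may then test the equation with $w$. The drift term vanishes, and $w=0$. \fin

\section{Blow-up for Critical Drifts}\label{SecBlow}

In this section $\LL=\Lambda^\alpha$, $p=p_0$ and $\kappa=n(\frac12-\frac1p)$. Let $\mathcal X$ be the complexification of the closure of $\mathcal D$ in $L^p$. It contains $\HH^\infty$ as a dense subspace. We have $\|D_\lambda u\|_{L^p}=\lambda^\kappa\|u\|_{L^p}$. The constant $c_0$ of Proposition \ref{PropHeat} does not depend on $\lambda$, so we can fix $\lambda>1$ such that
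\begin{equation}\label{Lambda}
\lambda^{-\varepsilon\kappa}\le c_0^2/2 .
\end{equation}
Let $\U$ be given by Proposition \ref{PropDil} for this $\lambda$, and let $v_\delta$ and $K$ be given by Proposition \ref{PropApp}.

We use two standard facts from spectral theory \cite[Chapters III and IV]{Kato}.
\begin{itemize}
\item[(S1)] If a bounded operator is the sum of an operator of norm at most $\rho$ and a compact operator, then its spectrum in $\{|\mu|>\rho\}$ consists of isolated eigenvalues of finite algebraic multiplicity.
\item[(S2)] Given a neighbourhood of such an eigenvalue, every operator that is close enough in norm has an isolated eigenvalue of finite algebraic multiplicity in that neighbourhood. This number is also an eigenvalue of its adjoint.
\end{itemize}

\subsection{The ideal renormalization map}

On $\HH^\infty$ we define
$$\T_0=H\,D_{1/\lambda}\,\U\,H .$$
This map lets the diffusion act, contracts the vortex, returns to the unit scale, and lets the diffusion act again.

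To localize, we associate with a smooth divergence-free field $w$ the antisymmetric matrix
$$\Psi_{ij}(x)=\int_0^1t^{n-2}\big(x_iw_j(tx)-x_jw_i(tx)\big)\,dt .$$
It satisfies $\sum_i\partial_i\Psi_{ij}=\int_0^1\frac d{dt}\big(t^{n-1}w_j(tx)\big)dt=w_j$. Fix $\zeta\in C_c^\infty(\R^n)$ equal to $1$ on $B$, and set $(\mathcal Rw)_j=\sum_i\partial_i(\zeta\Psi_{ij})$. Then $\mathcal Rw$ is divergence free, has a fixed compact support, coincides with $w$ on $B$, and satisfies $\|\mathcal Rw\|_{C^k}\le C_k\|w\|_{C^{k+1}}$. The operator $H$ is bounded from $L^p$ to $W^{k,p}\cap W^{k,\infty}$ for every $k$. Consequently
\begin{equation}\label{Loc}
\mathcal RH:\mathcal X\to\HH^0\ \text{ is compact},\qquad\|\Lambda^\alpha(I-\mathcal R)Hu\|_{L^p}\le C\|u\|_{L^p}.
\end{equation}

\begin{Proposition}\label{PropIdeal}
The map $\T_0$ extends to a bounded operator on $\mathcal X$. It has an isolated eigenvalue $\mu_0$ of finite algebraic multiplicity with $|\mu_0|\ge c_0^2$.
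\end{Proposition}
\pf{Proof.} The field $(I-\mathcal R)Hu$ vanishes on $B$, so it is fixed by $\U$. Therefore
$$\T_0=HD_{1/\lambda}H+HD_{1/\lambda}(\U-I)\mathcal RH .$$
The first operator has norm at most $\lambda^{-\kappa}$ on $\mathcal X$. The second is compact, by \eqref{Loc} and because $\U$ is an isometry of $\HH^0$ and $H$ maps $\HH^0$ boundedly into $\mathcal X$.

Write $w\succeq w'$ when $w-w'\in\K$. By Propositions \ref{PropDil} and \ref{PropHeat}, all the factors of $\T_0$ preserve this order, and
$$\T_0V\succeq c_0\,HD_{1/\lambda}\U V=c_0\,HV\succeq c_0^2\,V .$$
By induction $\T_0^jV\succeq c_0^{2j}V$, so that $|\T_0^jV|\ge c_0^{2j}|V|$ at every point. The spectral radius of $\T_0$ is thus at least $c_0^2$. This exceeds $\lambda^{-\kappa}$ by \eqref{Lambda}, and (S1) concludes the proof. \fin

\subsection{Replacing the ideal map by a drift}

With $C_p$ as in \eqref{Lp}, set
$$\tau=\tau(\delta)=\delta^K\exp\big(-C_p\|\nabla v_\delta\|_{L^\infty_{s,x}}\big).$$
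Let $S_\delta$ be the time-one map of $\partial_sw+\PP(v_\delta\cdot\nabla w)+\tau\Lambda^\alpha w=0$, and let
$$\T_\delta=H\,D_{1/\lambda}\,S_\delta\,H .$$
This operator is bounded on $\mathcal X$ by \eqref{Lp}.

\begin{Proposition}\label{PropConv}
As $\delta\to0$, $\T_\delta\to\T_0$ in the operator norm of $\mathcal X$.
\end{Proposition}
\pf{Proof.} It is enough to consider real $u\in\HH^\infty$. Put $w^\flat=\mathcal RHu$ and $w^\sharp=(I-\mathcal R)Hu$. Since $\U w^\sharp=w^\sharp$,
$$(\T_\delta-\T_0)u=HD_{1/\lambda}(S_\delta-\U)w^\flat+HD_{1/\lambda}(S_\delta w^\sharp-w^\sharp).$$
The $S_\delta$ are contractions of $\HH^0$. By Proposition \ref{PropApp} they converge to $\U$ on a dense subspace, and hence uniformly on compact sets. By \eqref{Loc}, the first term tends to zero in $L^p$, uniformly for $\|u\|_{L^p}\le1$.

For the second term, let $w$ be the solution with datum $w^\sharp$, and let $e=w-w^\sharp$. The drift is supported in $B$, where $w^\sharp$ vanishes. So
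$$\partial_se+\PP(v_\delta\cdot\nabla e)+\tau\Lambda^\alpha e=-\tau\Lambda^\alpha w^\sharp,\qquad e(0)=0 .$$
By \eqref{Lp}, \eqref{Loc} and the choice of $\tau$, we get $\|e(1)\|_{L^p}\le C\delta^K\|u\|_{L^p}$. \fin

By (S2) we can now \emph{fix} $\delta>0$ so small that $\T_\delta$ has an eigenvalue $\mu$ with $|\mu|\ge c_0^2/2$, and that there is a non-zero continuous linear form $\ell$ on $\mathcal X$ with
\begin{equation}\label{Eigen}
\ell\circ\T_\delta=\mu\,\ell,\qquad|\mu|\ge\lambda^{-\varepsilon\kappa}.
\end{equation}

\subsection{Iteration and end of the proof of Theorem \ref{ThB}}

Let $\Theta=1+\tau+\lambda^{-\alpha}$. On $[0,\Theta]$ we define the smooth drift
$$v^0(t,x)=\tau^{-1}v_\delta\big((t-1)/\tau,x\big)\quad\text{if }1\le t\le1+\tau,\qquad v^0(t,x)=0\quad\text{otherwise}.$$
The evolution operator of \eqref{Eq} on $[0,\Theta]$ is $e^{-\lambda^{-\alpha}\Lambda^\alpha}S_\delta H$. It equals $D_\lambda\T_\delta$, because $D_\lambda HD_{1/\lambda}=e^{-\lambda^{-\alpha}\Lambda^\alpha}$. We set $T=\Theta/(1-\lambda^{-\alpha})$ and $t_j=T(1-\lambda^{-j\alpha})$, so that $t_{j+1}-t_j=\Theta\lambda^{-j\alpha}$, and
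\begin{equation}\label{Drift}
v(t,x)=\lambda^{j(\alpha-1)}\,v^0\big(\lambda^{j\alpha}(t-t_j),\lambda^jx\big)\qquad\text{for }t_j\le t\le t_{j+1}.
\end{equation}
On this interval $T-t$ is comparable to $\lambda^{-j\alpha}$. The profile $v^0$ is the same for all $j$, so $v$ satisfies \textbf{[C]}.

By scaling, the evolution operator from $t_j$ to $t_{j+1}$ is $D_\lambda^j(D_\lambda\T_\delta)D_\lambda^{-j}$. Hence
$$u(t_j)=D_\lambda^j\,\T_\delta^j\,u_0 .$$
Let $\mathcal N=\{u_0\in\mathcal D:\ell(u_0)=0\}$. It is a proper subspace, because the complex span of $\mathcal D$ is dense in $\mathcal X$. For $u_0\notin\mathcal N$, \eqref{Eigen} gives
$$\|u(t_j)\|_{L^p}=\lambda^{j\kappa}\|\T_\delta^ju_0\|_{L^p}\ge\lambda^{j\kappa}|\mu|^j\,\frac{|\ell(u_0)|}{\|\ell\|}\ge c\,\lambda^{j(1-\varepsilon)\kappa}=c'\,(T-t_j)^{-(1-\varepsilon)\kappa/\alpha}.$$
The integral of $\|\nabla v\|_{L^\infty}$ over $[t_j,t_{j+1}]$ does not depend on $j$. So \eqref{Lp} yields $\|u(t_{j+1})\|_{L^p}\le C\|u(t)\|_{L^p}$ on that interval, and \eqref{Rate} follows for the exponent $p_0$.

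Finally, let $p_0<p'\le\infty$, and define $\eta\in(0,1)$ by $\frac12-\frac1{p_0}=\eta\,(\frac12-\frac1{p'})$. By interpolation and the energy identity,
$$\|u(t)\|_{L^{p_0}}\le\|u_0\|_{L^2}^{1-\eta}\,\|u(t)\|_{L^{p'}}^{\eta}.$$
This gives \eqref{Rate} for the exponent $p'$. \fin

\begin{Remark}\label{RemAncient}
\normalfont Formula \eqref{Drift} makes sense for all $j\in\mathbb Z$, and it defines a drift with the bounds \textbf{[C]} on $(-\infty,T)$. Let $W$ be an eigenvector of $\T_\delta$ for $\mu$. The values $u(t_j)=\mu^jD_\lambda^jW$, $j\in\mathbb Z$, define a solution on $(-\infty,T)$. Its real or imaginary part is a non-zero ancient solution which, by \eqref{Eigen} and \eqref{Lp}, tends to zero in $L^{p_0}$ as $t\to-\infty$. For the scalar equation the maximum principle excludes such solutions.
\end{Remark}

\appendix
\section{Controls on the Drift}

\begin{Lemma}\label{LemDrift}
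\begin{itemize}
\item[]
\item[1)] A drift in \textbf{[C]} belongs to $L^\infty([0,T),M^{q,a})$ whenever $\frac{a-n}q=1-\alpha$, $1\le q<\infty$ and $a\ge0$. If $\alpha=2$, it belongs to $L^\infty_tL^n_x$.
\item[2)] If $\alpha=2$, a drift in \textbf{[LC]} belongs to $L^r_tL^q_x$ whenever $\frac2r+\frac nq>1$, and to $L^\infty_tL^2_x\cap L^2_tH^1_x$.
\item[3)] If $\LL=\Lambda^\alpha$ and $v$ satisfies \textbf{[C]}, then $\|u(t)\|_{L^p}\le C(T-t)^{-\frac n\alpha(\frac12-\frac1p)}\|u_0\|_{L^2}$ for $T/2\le t<T$ and $2\le p\le\infty$.
\end{itemize}
\end{Lemma}
\pf{Proof.} 1) Let $R=(T-t)^{1/\alpha}$. Then $|v|\le CR^{1-\alpha}$, $|\nabla v|\le CR^{-\alpha}$, and $v$ is supported in $B(0,CR)$. For $\rho\le R$,
$$\int_{B(x,\rho)}|v-\overline v_{B(x,\rho)}|^q\le C\rho^{n+q}R^{-\alpha q}\le C\rho^a .$$
Moreover $\int_{\R^n}|v|^q\le CR^a$, and this is at most $C\rho^a$ when $\rho\ge\min(R,1)$. The case $\alpha=2$, $q=n$, $a=0$ of this last bound gives the second assertion.

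2) Up to powers of the logarithm, $\|v(t)\|_{L^q}\le C|T-t|^{\frac12(\frac nq-1)}$ and $\|\nabla v(t)\|_{L^2}^2\le C|T-t|^{\frac n2-2}$. The claims follow since $n\ge3$.

3) Assume $\|u_0\|_{L^2}=1$. We rescale the time interval $[2t-T,t]$ to $[0,1]$, preserving the $L^2$ norm of $u$. All the space derivatives of the new drift are bounded independently of $t$. For $k>n/2$, the energy estimate and interpolation show that $Y=\|u\|_{H^k}^2$ satisfies $Y'\le CY-cY^{1+\frac\alpha{2k}}$. Hence $Y(1)\le C$. We conclude by the Sobolev embedding and by scaling back. \fin

\section{Controls on the Commutators}\label{AppB}

\pf{Proof of Lemma \ref{LemSpace}.} Let $e_N=e^{iN\nu\cdot x}$, $X=X_1+iX_2$ and $\overline Y=Y_1-iY_2$. The operator $[X_1,Y_1]+[X_2,Y_2]$ is the real part of $[X,\overline Y]$. Since $\beta,\gamma\perp\nu$, formula \eqref{DefA} gives $Xu=\PP(e_N\,c_N\cdot\nabla Eu)$ and $\overline Yu=\PP(\overline{e_N}\,d_N\cdot\nabla u)$, where
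$$c_N=h\beta+\frac{(\partial_\nu h)\beta-(\partial_\beta h)\nu}{iN},\qquad d_N=\chi\gamma-\frac{(\partial_\nu\chi)\gamma-(\partial_\gamma\chi)\nu}{iN}.$$
The fields $e_Nc_N$ and $\overline{e_N}d_N$ are divergence free.

Let $\PP^\pm$ be the multiplier with symbol $\Pi_{\xi\pm N\nu}$, so that $\PP(e^{\pm iN\nu\cdot x}G)=e^{\pm iN\nu\cdot x}\,\PP^\pm G$. We have $|\Pi_{\xi\pm N\nu}-\Pi_\nu|\le C|\xi|/N$ for all $\xi$. Indeed, $\Pi$ is even, homogeneous of degree zero and smooth near $\nu$, and the bound is trivial for $|\xi|\ge N/2$. Therefore
\begin{equation}\label{Proj}
\|\PP^\pm G-\Pi_\nu G\|_{H^1}\le\frac CN\|G\|_{H^2}.
\end{equation}
In each product we write the outer operator in divergence form. The two exponentials then cancel:
$$X\overline Yu=\PP\sum_i\partial_i\Big((c_N)_i\,E\,\PP^-(d_N\cdot\nabla u)\Big),\qquad \overline YXu=\PP\sum_i\partial_i\Big((d_N)_i\,\PP^+(c_N\cdot\nabla Eu)\Big).$$
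We replace $\PP^\pm$ by $\Pi_\nu$, $c_N$ by $h\beta$ and $d_N$ by $\chi\gamma$. By \eqref{Proj}, the error in $L^2$ is at most $CN^{-1}\|h\|_{C^3}\|u\|_{H^3}$. Since $\chi h=h$ and $E\Pi_\nu=\Pi_\nu E$, the difference of the two resulting expressions is
$$\PP\big(\partial_\beta(h\,\partial_\gamma E\Pi_\nu u)-\partial_\gamma(h\,\partial_\beta E\Pi_\nu u)\big)=A[h;\beta,\gamma;E\Pi_\nu]u .$$
Taking real parts finishes the proof. \fin

\pf{Proof of Lemma \ref{LemTime}.} We introduce a fast variable $\sigma$ and the operators
$$F_0(s,\sigma)=\sum_r\sqrt{2r}\,(X_r\sin r\sigma+Y_r\cos r\sigma),\qquad F_1(s,\sigma)=\sum_r\sqrt{2/r}\,(-X_r\cos r\sigma+Y_r\sin r\sigma).$$
Then $\partial_\sigma F_1=F_0$, and the mean of $F_0F_1$ over a period in $\sigma$ is $\Gamma=\sum_r[X_r,Y_r]$. Let $F_2$ be the periodic primitive in $\sigma$, with zero mean, of $F_0F_1-\Gamma$. It is a trigonometric polynomial whose coefficients are linear combinations of products of two of the generators. We set
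$$\widetilde u=u+M^{-1/2}F_1u+M^{-1}F_2u,\qquad\text{evaluated at }\sigma=Ms .$$
The generators vanish near $s=0$ and $s=1$, so the endpoints are unchanged. Denote by $\partial_s'$ the derivative in $s$ at fixed $\sigma$. Since $\widetilde A=A_0+M^{1/2}F_0$, we have
\begin{align*}
\partial_s\widetilde u&=\partial_su+M^{1/2}F_0u+(F_0F_1-\Gamma)u+M^{-1/2}\partial_s'(F_1u)+M^{-1}\partial_s'(F_2u),\\
\widetilde A\widetilde u&=A_0u+M^{1/2}F_0u+F_0F_1u+M^{-1/2}(A_0F_1+F_0F_2)u+M^{-1}A_0F_2u .
\end{align*}
Subtracting, we get
$$(\partial_s-\widetilde A)\widetilde u-(\partial_s-A_0-\Gamma)u=M^{-1/2}\big(\partial_s'(F_1u)-A_0F_1u-F_0F_2u\big)+M^{-1}\big(\partial_s'(F_2u)-A_0F_2u\big).$$
An operator \eqref{DefA} maps $\HH^{k+1}$ to $\HH^k$ with norm at most $C_k\|h\|_{C^{k+1}}$, and each term on the right contains at most three such operators. This gives the first estimate. The second follows from the definition of $\widetilde u$, since each time derivative costs at most a factor $M$. \fin

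\end{document}
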